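\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amsfonts}

\newcommand{\tauQ}{\tau_{\rm Q}}
\newcommand{\Nd}{N_{\rm d}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\sech}{\operatorname{sech}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}

\begin{document}

\title{Thermal nucleation and post-selection of spin domains in antiferromagnetic Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the number of spin domains left by a slow magnetic field ramp in a one-dimensional antiferromagnetic spin-1 condensate at nonzero temperature $T$. Each domain stores its time of birth in its condensate phase, which allows us to solve the nonlinear post-selection of domains. For a weakly magnetized quasicondensate, assuming local equilibrium and activated nucleation, we find that the known law $\Nd\propto\tauQ^{-2/3}$ is replaced by $\Nd\propto T^{-1/3}\tauQ^{-1}(\ln\tauQ)^{2/3}$ at long quench times $\tauQ$. The prefactor, the distribution of domain sizes and the dependence on the system length are obtained in closed form.
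\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

An antiferromagnetic spin-1 condensate with nonzero magnetization is uniform in a weak magnetic field, where it occupies the $m_F=\pm1$ components. In a stronger field it separates into magnetized domains and domains of $m_F=0$ atoms~\cite{Matuszewski_PS}. The formation and relaxation of spin domains have been observed in sodium quasicondensates~\cite{Jimenez}.

When a transition is crossed at a finite rate, the number of defects is usually estimated from the Kibble-\.Zurek mechanism (KZM)~\cite{KZ}. If the initial phase is metastable, thermal nucleation competes with this mechanism. The competition has been studied in Ginzburg-Landau models~\cite{Suzuki,Rottman} and in simulations of a dipolar gas~\cite{Wong}, and a nucleation rate has been calculated for a ferromagnetic superfluid~\cite{Rozas}.

In the antiferromagnetic condensate the creation of defects is only the first step. \'Swis\l{}ocki, Witkowska, Dziarmaga and Matuszewski~\cite{PRL,PRB} found that the number of domain seeds follows the KZM, but that conservation of magnetization eliminates most of them. They explained the resulting law $\Nd\propto\tauQ^{-2/3}$ by a scaling argument. Witkowska, \'Swis\l{}ocki and Matuszewski~\cite{Thermal} then showed numerically that this law survives at the low temperatures accessible to Bogoliubov sampling, apart from a small deficit of domains at the longest quench times. They left open what happens at higher temperatures. Later work addressed the kinetics of phase ordering~\cite{Pietraszewicz}. We know of no analytical calculation of the final number of domains at nonzero temperature.

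In this paper, we give such a calculation for a weakly magnetized quasicondensate, which lies beyond the reach of Bogoliubov sampling. We find that thermal fluctuations change the exponent from $-2/3$ to $-1$ and make the prefactor proportional to $T^{-1/3}$, see Eq.~(\ref{main}). The main step is to show that the condensate phase records when each domain was born, and that these records determine which domains survive. The calculation is asymptotic and rests on two standard hypotheses of kinetic theory, stated in Sec.~\ref{sec_model}.

We borrow several ideas from other fields. Nucleation limited by release waves is the basis of Mott's theory of fragmentation~\cite{Mott}. Sticky collisions are known to be described by a convex hull~\cite{Sticky}, and the statistics of the hull that appears here were found by Kida for Burgers turbulence~\cite{Kida,Extreme}. What we add is the reduction of the condensate dynamics to these problems and the scaling law that follows from it.

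\section{The model}
\label{sec_model}

We consider $N$ atoms with magnetization $M$ on a ring of length $L$. The classical field $\psi=(\psi_+,\psi_0,\psi_-)$ has the Hamiltonian
\be
H=\!\int\! dx\left[\frac{\hbar^2}{2m}|\partial_x\psi|^2+\frac{c_0}{2}\rho^2+\frac{c_2}{2}{\bf F}^2+AB^2(\rho_++\rho_-)\right]\!,
\ee
where $\rho_j=|\psi_j|^2$, $\rho=\sum_j\rho_j$, ${\bf F}$ is the spin density and $AB^2$ is the quadratic Zeeman shift. We take the incompressible limit $c_0\gg c_2>0$, in which $\rho$ is constant. The field starts in thermal equilibrium at $B=0$ and evolves with the Gross-Pitaevskii (GP) equations, without a bath. As in~\cite{Thermal}, the magnetic field grows as $B=B_0t/\tauQ$, with $B_0=\sqrt{c_2\rho/A}$. The momentum cut-off is of order $1/\xi_{\rm s}$ or larger, where $\xi_{\rm s}=\hbar/\sqrt{2mc_2\rho}$, and does not enter the results.

From now on we measure lengths in $\xi_{\rm s}$, times in $\hbar/c_2\rho$, densities in $\rho$ and energies in $c_2\rho^2\xi_{\rm s}$. The parameters are
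\be
m_0=\frac{M}{N},\qquad
\theta=\frac{k_BT}{c_2\rho^2\xi_{\rm s}},\qquad
\tau=\frac{c_2\rho\,\tauQ}{\hbar},
\ee
and the Zeeman shift is $q=(t/\tau)^2$. The antiferromagnetic (2C) phase coexists with the $m_F=0$ ($\rho_0$) phase when its magnetization density $w$ equals~\cite{PRB}
\be
w_c=\sqrt{2q}=m_0\frac{t}{t_1},\qquad t_1=\frac{m_0\tau}{\sqrt2}.
\ee
The ground state thus separates at the field $B_1$, reached at $t=t_1$. We end the ramp at $B=rB_1$, with a fixed $r>1$. The number $\Nd$ includes both kinds of domains, so that $\Nd=2$ in the ground state.

We study weak magnetization and slow ramps,
\be\label{regime}
m_0^{10/3}\ll\theta\ll\frac{m_0^2}{\ln\tau},\qquad \ln\tau\gg\ln\frac1\theta\gg1 .
\ee
For example, $\theta=m_0^3$ and $\ln\tau=m_0^{-1/2}$ satisfy these conditions as $m_0\to0$.

We make two hypotheses, which we do not derive from the GP equations.
$(i)$ The gas relaxes to local equilibrium over times and lengths bounded by a power of $1/\theta$. Equilibration of the 2C phase was observed numerically in~\cite{Thermal}. By (\ref{regime}), motion on scales proportional to $\tau$ then obeys Euler equations, with sharp shocks and sharp domain walls.
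$(ii)$ Domains nucleate independently, at an Arrhenius rate~\cite{Langer} whose prefactor lies between powers of $\theta$. Its value, which is sensitive to the dynamics~\cite{Gould}, will not be needed.

\section{Modeling thermal fluctuations by hydrodynamics}
\label{sec_thermal}

We first derive the equations of motion at zero temperature. The $c_0$ term acts as a potential $V(x,t)$ that enforces $|\psi|=1$. The mass current is then uniform by continuity and constant by momentum conservation, and we set it to zero. Consequently the momentum flux $V+2|\partial_x\psi|^2+{\bf F}^2/2$ is uniform. Absorbing its value in a global phase, we have
\be\label{V}
V=-2|\partial_x\psi|^2-{\bf F}^2/2 .
\ee
Inside a $\rho_0$ domain this gives $V=0$, so \emph{the phase of a $\rho_0$ domain is constant in time}. We will call the $\rho_0$ domains gaps and the 2C domains segments.

In a segment we write $\psi_\pm=\pm\sqrt{(1\pm w)/2}\,e^{i(\Phi\pm\varphi)}$, as for a binary mixture at constant density~\cite{Qu}. Zero mass current means $\partial_x\Phi=-w\partial_x\varphi$, and the magnetization is carried with the velocity
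\be
u=2(1-w^2)\,\partial_x\varphi/w .
\ee
The GP equations are $i\partial_t\psi_\pm=(-\partial_x^2+V+q\pm w)\psi_\pm$. With (\ref{V}), and for slowly varying $w$, they give
\bea
(\partial_t+u\partial_x)\Phi&=&-\sigma,\nonumber\\
\sigma&=&q-w^2/2+(1+w^2)(\partial_x\varphi)^2 .\label{sigma}
\eea

We label points by the magnetization $y$ to their left, $0\le y<\mu=m_0L$, and denote their positions by $X(y,t)$. A gap is a jump of $X$ at a fixed $y$. We define the strain by $\varepsilon=w_c/w-1$. Since $\partial_y\Phi=-\partial_x\varphi$, for $w_c\ll1$ and $|\varepsilon|\ll1$ we obtain
\be\label{hydro}
\partial_t\Phi=-\sigma,\quad
\partial_tX=-\frac{2}{w_c}\partial_y\Phi,\quad
\partial_yX=\frac{1+\varepsilon}{w_c}.
\ee
These equations describe a rod with mass $w_c/2$ per unit $y$ under the tension $\sigma$.

Both $2\Phi$ and $2\arg\psi_0$ are the phase of the singlet amplitude $\psi_0^2-2\psi_+\psi_-$. Its modulus is $\sqrt{1-{\bf F}^2}\simeq1$, so $\Phi$ is continuous across domain walls. It is therefore constant in time at an open gap, where $\sigma=0$. The momentum of a segment is the phase difference of the two gaps that bound it.

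In local equilibrium Eqs.~(\ref{hydro}) keep their form, since the first is the Josephson relation and the second gives the spin current. The tension becomes $\sigma=q-p^2/2$, where $p$ is the chemical potential of the magnetization. Thermal fluctuations enter through the relation between $p$ and $w$. To find it we write
\be
\psi_0=\cos\alpha\sin\vartheta,\quad
\psi_\pm=\frac{\sin\alpha\pm\cos\alpha\cos\vartheta}{\sqrt2},
\ee
so that $|{\bf F}|=\sin2\alpha$ and $F_z=\sin2\alpha\cos\vartheta$. The density of $\Omega=H-p\int F_z\,dx$ is, up to a constant,
\bea
&&(\partial_x\alpha)^2+\cos^2\!\alpha\,(\partial_x\vartheta)^2+\tfrac12\sin^22\alpha\nonumber\\
&&-\,p\sin2\alpha\cos\vartheta+q(\cos^2\vartheta+\sin^2\!\alpha\sin^2\vartheta).
\eea
For $p^2\simeq2q\ll1$ the variable $\alpha$ is stiff and takes the value $2\alpha=p\cos\vartheta$. Eliminating it gives
\be\label{Omega}
\Omega=\int dx\left[\sigma+(\partial_x\vartheta)^2+\kappa^2\sin^2\vartheta-\sigma_c\sin^4\vartheta\right],
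\ee
where $\sigma_c=w_c^4/8$ and $\kappa^2=\sigma_c-\sigma$. The 2C phase is $\vartheta=0$ and the $\rho_0$ phase is $\vartheta=\pm\pi/2$. The 2C phase is metastable for $0<\sigma<\sigma_c$.

Gaussian fluctuations around $\vartheta=0$ have the variance
\be
\langle\vartheta^2\rangle=\int\frac{dk}{2\pi}\frac{\theta}{2(k^2+\kappa^2)}=\frac{\theta}{4\kappa}.
\ee
Using $w=p(1-\langle\vartheta^2\rangle)$ and $p^2=w_c^2-2\sigma$, we find the equation of state
\be\label{eos}
\varepsilon=\frac{\sigma}{w_c^2}+\frac{\theta}{4\sqrt{\sigma_c-\sigma}} .
\ee
The second term is the dilution of the magnetization by thermal $m_F=0$ atoms. It dominates in the regime (\ref{regime}), as we check in Sec.~\ref{sec_val}.

For $\kappa^2\ll\sigma_c$ the saddle point of (\ref{Omega}) is the droplet $\vartheta=\kappa\sigma_c^{-1/2}\sech\kappa x$. Its energy is $E_b=2\int(\partial_x\vartheta)^2dx=4\kappa^3/3\sigma_c$. With $\kappa=\theta/4\varepsilon$, the nucleation rate per unit $y$ is
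\be\label{rate}
\Gamma=\Gamma_0e^{-E_b/\theta},\qquad
\frac{E_b}{\theta}=\frac{\theta^2}{48\sigma_c\varepsilon^3}.
\ee

Until nucleation begins the gas is uniform, with $w=m_0$ and $\varepsilon=t/t_1-1$. Let nucleation take place around the time $t_*$, when $E_b/\theta=\Lambda\gg1$. The tension is then close to $\sigma_*=m_0^4/8$, and (\ref{rate}) gives $\Gamma\propto e^{(t-t_*)/t_e}$ with
\be\label{te}
\varepsilon_*=\left(\frac{\theta^2}{6m_0^4\Lambda}\right)^{1/3},\qquad
t_e=\frac{\varepsilon_*t_1}{3\Lambda}.
\ee
We will see that a new gap releases the tension through two shocks, which travel in $y$ with the speed
\be\label{c}
c=\sqrt{2\sigma_*/\varepsilon_*}.
\ee
We fix $t_*$ by $2ct_e^2\,\Gamma(t_*)=1$, the condition that a point has been reached by one shock on average. Since $t_e\propto\tau$,
\be\label{Lambda}
\Lambda=2\ln\tau+O(\ln\theta^{-1}).
\ee

\section{Validity of the rigid segment description}
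\label{sec_val}

We now show that the equation of state has a simple limit, and estimate the terms that are left out. The relevant parameter is the value of $\kappa/\sqrt{\sigma_*}$ at $t_*$,
\be\label{delta}
\delta=\left(\frac{3\Lambda\theta}{\sqrt2\,m_0^2}\right)^{1/3},\qquad
\varepsilon_*=\frac{\delta^2}{3\Lambda}.
\ee
Conditions (\ref{regime}) imply
\be\label{small}
m_0^2\Lambda\ll\delta^{9/2}\ll1 .
\ee
The gaps are created during a formation stage that lasts of order $t_e\ln\Lambda$. In this time the uniform strain changes by a fraction of order $\ln\Lambda/\Lambda$, so we may freeze the coefficients at their values at $t_*$.

Let $E=\varepsilon/\varepsilon_*$ and $P=1-\sigma/\sigma_*$. We measure $y$ in units of $c$ times the unit of time, and $u=\partial_tX$ in units of $\varepsilon_*c/m_0$. Equations (\ref{hydro}) and (\ref{eos}) become
\be\label{psystem}
\partial_tE=\partial_yu,\qquad \partial_tu=-\partial_yP,\qquad P=\delta^2/E^2 .
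\ee
The undisturbed gas has $E=1$ and $P=\delta^2$. Next to a gap, $P=1$ and $E=\delta$. The jump conditions show that these states are joined by a compressive shock of speed $\sqrt{1+\delta}$, which confirms (\ref{c}), and that $|u|\simeq1$ behind it. The sound speed behind the shock is $\sqrt{2/\delta}\gg1$, so the gas there moves as a rigid body.

Two rigid parts that collide with velocities $\pm u$, $u\le1$, fuse and are compressed to a value $P_1$ given by
\be
u^2=(P_1-1)\,\delta\,(1-P_1^{-1/2}).
\ee
Hence $P_1\lesssim1/\delta$. The recoverable energy per unit mass is $\delta(\sqrt{P_1}-1)\lesssim\delta^{1/2}$, and the rest is dissipated in the shocks. Stretching the gas to a strain $E\gg\delta$ costs an energy close to $E$. It occurs only where rarefaction fans cross, and these spread as they travel, so the rebound produces strains $E\lesssim\delta^{1/2}$. By (\ref{rate}), the barrier there is at least of order $\Lambda\delta^{-3/2}$, and no further gaps are nucleated. At zero tension the barrier is the energy of two walls, $2\sqrt{\sigma_c}/\theta\ge3\Lambda/2\delta^3$. This excludes nucleation in relaxed segments and inside the gaps.

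The first term of (\ref{eos}) is most important at $P\sim1/\delta$. Its ratio to the second is then of order $m_0^2\Lambda/\delta^{9/2}$, which is small by (\ref{small}). The flow term in (\ref{sigma}) changes the strain by only $O(m_0^2\varepsilon_*)$.

The quartic term in (\ref{Omega}) corrects $\kappa^2$ by a fraction of order $1/\Lambda$. By rotational symmetry, the modes omitted from (\ref{Omega}) can shift $\kappa^2$ only in proportion to $q$ or $p^2$. This shift is $O(\theta m_0^2)$, a fraction $\delta/\Lambda$ of $\kappa^2$.

Finally, the motion is nearly isothermal. The heat capacity per unit length is at least of order one. The ramp appreciably changes the frequencies only for wave numbers $k\lesssim m_0$, so it changes $\theta$ by a fraction $O(m_0)$. The shocks release the heat $\sigma_*\varepsilon_*$ per unit length, which changes $E_b/\theta$ by $O(\Lambda m_0^2/\delta)\ll1$.

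To leading order we are left with the following rules. The undisturbed gas is at rest under the tension $\sigma_*$ and nucleates gaps at the rate $\Gamma$. Each gap emits two shocks of speed $c$. Behind them $\varepsilon=0$, and parts that touch move on together. Similar sticky blocks are known as a congested limit of gas dynamics~\cite{Bouchut}.

\section{The post-selection mechanism}
\label{sec_post}

We begin with the number of seeds. It is convenient to extend the nucleation events to a Poisson process $(y_j,t_j)$ of intensity $\Gamma$ on the whole ring. Events that fall behind a shock are virtual and have no effect. A point is undisturbed if its backward cone of slope $c$ contains no event, which has the probability $\exp[-2ct_e^2\Gamma(t)]$~\cite{Avrami}. On a long ring, the mean number of gaps created is therefore
\be\label{seeds}
N_{\rm s}=\mu\int dt\,\Gamma\,e^{-2ct_e^2\Gamma}=\frac{\mu}{2ct_e}.
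\ee

To find which gaps survive, we introduce $\Theta=\Phi+\sigma_*(t-t_*)$, choosing the constant in $\Phi$ so that $\Theta=0$ in the undisturbed gas. A gap born at $t_j$ keeps the phase
\be\label{memory}
\Phi_j=-\sigma_*(t_j-t_*)
\ee
for as long as it is open. There $\Theta=\Theta_j\equiv\sigma_*(t-t_j)$. We also define
\bea
U(y,t)&=&\int^t\frac{2\Theta}{w_c}\,dt',\qquad b=\frac1{m_0}-\frac1{w_c},\nonumber\\
G(y,t)&=&U-by^2/2,
\eea
with $U$ continued periodically in $y$. Integrating the second of Eqs.~(\ref{hydro}) gives $X=y/m_0-\partial_yU$, and so
\be\label{G}
-\partial_y^2G=\partial_yX-1/w_c .
\ee
Thus $G$ is linear in each rigid segment, and at each gap its slope drops by the width of the gap. In a rigid segment $\partial_y^2U=b$, which implies $\partial_y^2\Theta=w_c\dot b/2=1/2t$.

The key property of the motion is that
\be\label{ineq}
\partial_t\Theta\ge\sigma_*\quad\text{everywhere behind the shocks.}
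\ee
In other words, the gas is never again under tension. There are three cases to check.

First, between a gap and its shock,
\be
\Theta=\sigma_*\left(t-t_j-|y-y_j|/c\right),
\ee
and (\ref{ineq}) holds with equality. No segment moves faster than this part of the gas, because collisions average velocities. A gap therefore cannot close while one of its shocks is still running.

Second, in a segment between open gaps at $y_i<y_j$,
\be\label{segment}
\Theta=\frac{\Theta_i(y_j-y)+\Theta_j(y-y_i)}{y_j-y_i}-\frac{(y-y_i)(y_j-y)}{4t}.
\ee
The first term grows at the rate $\sigma_*$ and the second, including its sign, also increases with $t$. During the formation stage the second term is of relative order $1/\Lambda$, and it is dropped when the coefficients are frozen.

Third, a collision occurs when two shocks meet or a gap closes. The two sides approach each other, so by (\ref{hydro}) the slope $\partial_y\Theta$ has an upward jump at the point of contact. After the collision $\Theta$ is given by (\ref{segment}) with the two outer gaps. This function has the same end values and the same curvature but no kink, so it lies above the old one. Hence $\Theta$ jumps upward, which completes the derivation of (\ref{ineq}).

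Since $\Theta\ge0$, it follows that $\Theta(y_j,t)\ge\Theta_j(t)$ for every event and all $t>t_j$, whether the event is an open gap, a closed gap or virtual. Integrating in time,
\be\label{obstacle}
U(y_j,t)\ge U_j(t)\equiv\int_{t_j}^t\frac{2\sigma_*(t'-t_j)}{w_c}\,dt',
\ee
with equality for open gaps. Once the shocks have swept the ring, $G$ is concave and piecewise linear. It lies on or above all the points $(y_j,U_j-by_j^2/2)$, and each of its vertices is one of them. Hence $G$ is the least concave majorant of these points, and the surviving gaps are its vertices.

At the end of the ramp, $b=(1-1/r)/m_0$ and
\be
U_j={\rm const}+S\Phi_j,\qquad
S=\int_{t_*}^{rt_1}\frac{2\,dt}{w_c}\simeq\frac{2t_1}{m_0}\ln r,
\ee
where the term linear in $\Phi_j$ has relative corrections of order $|t_j-t_*|/t_1$. A point is a vertex if it is the highest one after some linear function is added to all heights. This gives the post-selection rule: \emph{the gap $j$ survives if and only if, for some $z$, it maximizes}
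\be\label{rule}
h_j(z)=\Phi_j-\frac a2(y_j-z)^2 .
\ee
Here
\be
a=\frac bS=\frac{f(r)}{2t_1},\qquad f(r)=\frac{r-1}{r\ln r}.
\ee
The survivors are the gaps born earliest in their neighborhood.

By (\ref{memory}), the points $(y_j,\Phi_j)$ form a Poisson process with intensity proportional to $e^{-\Phi/\Phi_0}$, where $\Phi_0=\sigma_*t_e$. This is Kida's problem~\cite{Kida,Extreme}. We recall its solution in a form that also applies to a finite ring. The only scale is
\be\label{lambda}
\lambda=\sqrt{\frac{\Phi_0}{a}}=m_0^3\,\tau\sqrt{\frac{\varepsilon_*}{24\Lambda f}} .
\ee

At fixed $z$, the pairs $(y_j,h_j)$ have an intensity proportional to $g(y-z)e^{-h/\Phi_0}$, where $g$ is a normalized Gaussian of variance $\lambda^2$. Because it factorizes, the positions $y_1$ and $y_2$ of the two highest points are independent, with density $g$. Their height difference is independent of the positions and exponentially distributed, with density $1/\Phi_0$ at zero. When $z$ increases by $dz$, the second point gains $a(y_2-y_1)\,dz$ on the first. The maximum therefore jumps by $s=y_2-y_1>0$ at the rate
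\be\label{jumps}
\frac{s}{\lambda^2}\int g(y)g(y+s)\,dy=\frac{s\,e^{-s^2/4\lambda^2}}{2\sqrt\pi\,\lambda^3}
\ee
per unit $z$ and $s$. Each jump corresponds to one segment of magnetization $s$. Integrating over $s$ gives $\Nd=2\mu/\sqrt\pi\lambda$, and with (\ref{te}) and (\ref{lambda}) we arrive at
\be\label{main}
\Nd=4\sqrt{\frac{f(r)}{\pi}}\;\frac{L}{\tau}\left(\frac{36\Lambda^2}{m_0^4\,\theta}\right)^{1/3},\qquad \Lambda\simeq2\ln\tau .
\ee
This is our main result. The mean number of domains falls as $\tauQ^{-1}$, up to the logarithm, and decreases with temperature as $T^{-1/3}$. The rate prefactor $\Gamma_0$ affects only the subleading term of $\Lambda$.

Comparison with (\ref{seeds}) shows that a fraction $\sqrt{4f/3\pi\Lambda}$ of the seeds survives. The magnetization of a segment, whose length is $s/w_c$, has the distribution
\be
{\cal P}(s)=\frac{s}{2\lambda^2}\,e^{-s^2/4\lambda^2}.
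\ee
It vanishes at small $s$, so the gaps avoid each other. If the field is held for a time $t_h\lesssim t_1$ after the ramp, only $S$ changes, and $\ln r$ in $f$ is replaced by $\ln r+t_h/rt_1$.

On a finite ring, $g$ is truncated to $|y|<\mu/2$ and normalized again. Using $yg=-\lambda^2g'$ and integrating by parts, the total rate of the jumps between different points is $2\int g^2dy-2g(\mu/2)$. The highest point can also jump to its own periodic image, at the rate $g(\mu/2)$. Adding the two rates gives
\be\label{ring}
\Nd=\frac{2\zeta}{\sqrt\pi}\frac{\erf(\zeta/2)}{\erf^2(\zeta/\sqrt8)}
-\sqrt{\frac2\pi}\,\frac{\zeta\,e^{-\zeta^2/8}}{\erf(\zeta/\sqrt8)},
\ee
with $\zeta=\mu/\lambda$. For $\zeta\gg1$ this is (\ref{main}). For $\zeta\ll1$ it gives $\Nd-2\simeq\zeta^2/6$, so the ground state value is approached as $\tauQ^{-2}$, again up to logarithms.

It remains to estimate whether the thermal cloud erases the phases (\ref{memory}). Thermal phase noise grows sublinearly with distance and time, whereas $\Phi_0\propto\tau$, so it is negligible. The walls also reflect excitations with $k\lesssim m_0$, which gives a friction coefficient of order $\theta m_0$, up to a logarithm of $m_0$. A segment travels a distance of order $\lambda/m_0$ and so loses a momentum of order $\theta\lambda$. This is a fraction of order $\delta^2$ of its momentum $\Phi_0$. The logarithm is harmless when the upper bound on $\theta$ in (\ref{regime}) holds by a power of $m_0$.

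We close with two heuristic remarks, which go beyond the derivation. The first concerns faster ramps. In the relation $\Nd\sim\mu\sqrt{a/\Phi_0}$ we have $a\propto1/\tau$, while $\Phi_0$ is proportional to the spread of birth times. If this spread is the Kibble-\.Zurek time $\hat t\propto\tau^{1/3}$ instead of $t_e$, we obtain $\Nd\propto\tau^{-2/3}$ with no power of $T$. This is the behavior found in~\cite{PRL,Thermal}. The same exponent appears in Grady's theory of fragmentation~\cite{Grady}. Since $t_e\propto\theta^{2/3}\tau$, the crossover between the two laws should be controlled by the product $T\tauQ$. This agrees with the sign of the deviation seen at long times in~\cite{Thermal}, although we cannot establish that it is the cause.

The second remark concerns larger magnetization. The Euler equations are invariant when $y$, $t$, $\Phi$ and $\tau$ are rescaled together, and such a rescaling changes $\Lambda$ only logarithmically. We therefore expect the exponent $-1$ for general $m_0$. We have not shown this, because the segments then vibrate elastically and may nucleate further generations of gaps.

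\section{Conclusions}
\label{sec_summary}

In summary, we calculated the final number of spin domains after a slow ramp in a weakly magnetized antiferromagnetic quasicondensate. Thermal $m_F=0$ atoms make the collisions of magnetized domains inelastic. Post-selection then reduces to a comparison of the phases that the $\rho_0$ domains acquire at birth. In this regime the $\tauQ^{-2/3}$ law does not hold. It is replaced by $\Nd\propto T^{-1/3}\tauQ^{-1}(\ln\tauQ)^{2/3}$, with an explicit prefactor, size distribution and finite size correction.

The result assumes local equilibrium and activated nucleation, and has not been tested numerically. It requires very slow ramps and does not cover the value $M=N/2$ used in~\cite{Thermal}, so it does not conflict with those simulations. A direct test would be to record the place and time of birth of each domain in a classical field simulation and to compare the survivors with the rule (\ref{rule}).

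\end{document}
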